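\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PC}{\hat{\mathcal{C}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator*{\colim}{colim}

\title{Higher covering diagrams and iterated diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

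\begin{document}
\maketitle

\begin{abstract}
Stenzel has shown that the higher covering diagrams in an $\infty$-category $\cC$ with
pullbacks form the largest well-structured colimit pre-topology on $\cC$, and that they
present its canonical sheaf theory. We give a short proof of this theorem from the basic
properties of presheaf $\infty$-categories. The pre-diagonals of a diagram are read off
from the product comparison map of a single left Kan extension. Maximality then follows
without the construction of any localization, and so does a characterization of higher
covering diagrams by iterated diagonals. We also include a one-page proof of the left
exactness criterion that the original argument takes from Anel, Biedermann, Finster and
Joyal.
\end{abstract}

\section{Introduction}

\begin{notation*}
We write $y\colon\cC\to\PC$ for the Yoneda embedding of an $\infty$-category $\cC$ into
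its $\infty$-category of presheaves, $\Map_Y$ for the mapping spaces of a slice
$\PC_{/Y}$, and $\Delta(f)\colon X\to X\times_YX$ for the diagonal of an arrow
$f\colon X\to Y$. Diagrams are small. Localizations are reflective, and are identified
with the corresponding full sub-$\infty$-categories. In all proofs $\cC$ is small. To
treat a large $\cC$, one forms $\PC$ in a universe in which $\cC$ is small; the conditions
on diagrams and on pre-topologies considered below do not depend on that choice.
\end{notation*}

\paragraph{A motivation}
A sieve $S\hookrightarrow yB$ in an ordinary category is covering for the canonical
topology exactly if the representables are local for all of its base changes. This test
concerns one sieve at a time, and the covers of any sub-canonical topology evidently pass
it. One therefore needs no sheafification to see that the canonical topology contains all
sub-canonical ones.

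Over an $\infty$-category, left exact localizations are no longer determined by sieves,
and one has to admit arbitrary arrows $m\colon X\to yB$ as covers. A left exact functor
that inverts $m$ also inverts the iterated diagonals of $m$, which for a sieve are
invertible from the start. The natural test is thus whether the representables are local
for all base changes of $m$, $\Delta(m)$, $\Delta^2(m)$, and so on.

Stenzel \cite{St} describes the canonical sheaf theory by a condition internal to $\cC$.
A diagram $U\colon I\to\cC_{/B}$ is \emph{higher covering} if $I$ has pullbacks, $U$
preserves them, $B$ is a universal colimit of $U$, each $U_i\times_BU_j$ is a universal
colimit of the objects $U_k$ indexed by the spans $i\leftarrow k\to j$, and likewise in
all higher dimensions. We will see that, for such $I$ and pullback-preserving $U$, these
colimit conditions amount to the above test for the arrow $\colim yU\to yB$. This leads to
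a short proof of the following theorem, whose terms are recalled in
Section~\ref{sechcd}.

\begin{theorem*}[Stenzel]
Let $\cC$ be an $\infty$-category.
\begin{enumerate}
\item The class $\Geo(\cC)$ of higher covering diagrams is a well-structured colimit
pre-topology on $\cC$. It is the largest one whenever $\cC$ has pullbacks.
\item Suppose $\cC$ is small. For every small structured colimit pre-topology $T$, the
$T$-sheaves form an accessible, left exact and sub-canonical localization $\Sh_T(\cC)$ of
$\PC$. This applies to the higher covering diagrams $\Geo_\kappa(\cC)$ with
$\kappa$-small domain, for any infinite regular cardinal $\kappa$.
\item Suppose $\cC$ is small and has pullbacks. Every sub-canonical left exact
localization $\cE$ of $\PC$ equals $\Sh_T(\cC)$ for a well-structured colimit pre-topology
$T\subseteq\Geo(\cC)$. If $\cE$ is accessible, one can take $T\subseteq\Geo_\kappa(\cC)$
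for some $\kappa$. Consequently
$\Sh_{\Geo}(\cC)=\bigcap_\kappa\Sh_{\Geo_\kappa}(\cC)$ is the intersection of all
sub-canonical left exact localizations of $\PC$.
\end{enumerate}
\end{theorem*}

This combines Theorems 3.22, 3.31 and 3.41, Proposition 3.38 and Remark 6.2 of \cite{St}.
As there, the cardinals appear because $\Geo(\cC)$ is a proper class, and it is not
asserted that $\Sh_{\Geo}(\cC)$ is itself reflective.

\paragraph{Summary of results}
In Section~\ref{secloc} we prove the diagonal criterion for left exactness
(Theorem~\ref{thmlex}). It is due to Anel, Biedermann, Finster and Joyal
\cite[Theorem 4.1.9]{ABFJ}, and enters \cite{St} by citation. An alternative sketched in
\cite[Remark 2.5]{St} rests on the work of Anel and Leena Subramaniam on the transfinite
plus-construction \cite{AS}. We keep the central idea of \cite{ABFJ}, namely that the
arrows along which relative sheaves descend form a strongly saturated class; compare also
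the characterization of left exact modalities by universes in \cite[Section 3]{RSS}. We
replace the theory of modalities that surrounds this idea by one computation of the unit
and the counit of $f^*\dashv f_*$.

In Section~\ref{secsubprediag} we relate the pre-diagonals of a diagram to the diagonal of
its colimit (Lemma~\ref{lemkey}). The statement is the presheaf case of
\cite[Lemma 3.19, Corollary 3.34]{St}, obtained there from a calculus of Beck--Chevalley
mates and a theory of descent diagrams. We use neither, since both sides turn out to be
values of one functor that preserves colimits in each variable. In
Section~\ref{secsubpretop} we apply this lemma to pre-topologies and their sheaves, and in
Section~\ref{secsubstab} we check that $\Geo(\cC)$ and $\Geo_\kappa(\cC)$ are
pre-topologies.

In Section~\ref{secsubcan} we prove maximality (Theorem~\ref{thmmax}) and canonicity
(Theorem~\ref{thmcan}). To place a pre-topology $T$ inside $\Geo(\cC)$, the proof in
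\cite{St} constructs the $\infty$-topos of $T$-sheaves, presents it anew by right
fibrations, and transports their properties back along cofinal functors. We use only that
the arrows which lie locally in $\Cov_T$ are closed under diagonals, a property noted for
a different purpose in \cite[Remarks 2.5 and 3.35]{St}. As a result, Part 1 of the theorem
does not depend on Theorem~\ref{thmlex} at all. Maximality and canonicity become two
instances of Proposition~\ref{propadm}, which also gives the characterization announced
above (Corollary~\ref{cortest}).

\section{Diagonals and localizations}\label{secloc}

A class of arrows in $\PC$ is \emph{saturated} if it contains the equivalences and is
closed under composition and under colimits in $\PC^{\Delta^1}$. It is \emph{strongly
saturated} if it moreover has the 2-out-of-3 property. We write $\Sat(S)$ for the
saturated class generated by $S$. Beyond the elementary calculus of slices, limits and
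adjunctions, this paper uses only the following facts from \cite{HTT}.

\begin{enumerate}[label=(P\arabic*)]
\item A presheaf $X$ is the colimit of the representables indexed by its
$\infty$-category of elements $\cC_{/X}$. A functor from $\cC$ to a cocomplete
$\infty$-category extends to a colimit-preserving functor on $\PC$
\cite[5.1.5.3, 5.1.5.6]{HTT}.
\item Each base change functor $f^*\colon\PC_{/Y}\to\PC_{/X}$ preserves colimits, and so
has a right adjoint $f_*$. The functor $Y\mapsto\PC_{/Y}$ takes colimits to limits. In
particular, the components of a cartesian natural transformation are base changes of its
colimit \cite[6.1.3.9, 6.1.3.10]{HTT}.
\item The arrows left orthogonal to a given arrow form a saturated class
\cite[5.2.8.6]{HTT}.
\item A localization of $\PC$ consists of the objects that are local for the class $W$ of
arrows it inverts. It is left exact if and only if $W$ is stable under base change. The
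accessible localizations are exactly the $\infty$-categories of $S$-local objects for sets
$S$ of arrows. In that case $W$ is the strongly saturated class generated by $S$, and is
also the class of arrows for which all $S$-local objects are local
\cite[5.5.4.2, 5.5.4.15, 6.2.1.1]{HTT}.
\end{enumerate}

By a \emph{fiber} of an arrow $X\to Y$ in $\PC$ we mean its base change along some map
$yC\to Y$. By (P1) and (P2), every arrow is the colimit in $\PC^{\Delta^1}$ of its fibers.
We also note that any map $yC\to\colim_aY_a$ factors through some $Y_a$, because colimits
of presheaves are computed pointwise.

For the rest of this section, $S$ is a set of arrows with representable codomain which
contains all fibers of its members up to equivalence.

\begin{lemma}\label{lemsat}
The class $\Sat(S)$ is stable under base change.
\end{lemma}
\begin{proof}
Consider the class of arrows all of whose base changes lie in $\Sat(S)$. It contains $S$,
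since a base change of a member of $S$ is the colimit of its fibers and these lie in $S$.
It contains the equivalences and is closed under composition. It is closed under colimits
as well: if $u=\colim_au_a$ has codomain $Y$ and $Z\to Y$ is any map, then
$Z\times_Yu\simeq\colim_a(Z\times_Yu_a)$, and $Z\times_Yu_a$ is a base change of $u_a$.
Hence it contains $\Sat(S)$.
\end{proof}

Let $\Sh(Y)\subseteq\PC_{/Y}$ be the full sub-$\infty$-category of arrows $R\to Y$ that
are right orthogonal to $S$. Explicitly, $R\in\Sh(Y)$ if
\begin{equation}\label{eqorth}
\Map_Y(Z',R)\longrightarrow\Map_Y(Z,R)
\end{equation}
is an equivalence for every $u\colon Z\to Z'$ in $S$ and every map $Z'\to Y$. By (P3), the
same then holds for every $u\in\Sat(S)$. Base change preserves right orthogonality, so
$Y\mapsto\Sh(Y)$ is a subfunctor of $Y\mapsto\PC_{/Y}$. Its value $\Sh(1)$ at the terminal
presheaf consists of the $S$-local presheaves.

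\begin{lemma}\label{lemstack}
The functor $Y\mapsto\Sh(Y)$ takes colimits to limits.
\end{lemma}
\begin{proof}
Let $Y=\colim_aY_a$. By (P2) it suffices to show that an object $R\in\PC_{/Y}$ lies in
$\Sh(Y)$ if each $R_a=Y_a\times_YR$ lies in $\Sh(Y_a)$. For $u\colon Z\to Z'$ in $S$ the
presheaf $Z'$ is representable, so any map $Z'\to Y$ factors through some $Y_a$. This
identifies \eqref{eqorth} with the equivalence
$\Map_{Y_a}(Z',R_a)\to\Map_{Y_a}(Z,R_a)$.
\end{proof}

\begin{theorem}\label{thmlex}
If $\Delta(m)\in\Sat(S)$ for all $m\in S$, then the localization of $\PC$ at $S$ is left
exact.
\end{theorem}
\begin{proof}
Let $f\colon X\to Y$ be any arrow. By Lemma~\ref{lemsat}, $f^*$ takes arrows of $S$ over
$Y$ into $\Sat(S)$, so $f_*$ maps $\Sh(X)$ into $\Sh(Y)$. We obtain an adjunction
\[f^*\colon\Sh(Y)\rightleftarrows\Sh(X):f_*.\]
Apply $\Map_Y(Z,-)$ to its unit $R\to f_*f^*R$, for $Z\in\PC_{/Y}$, and apply
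$\Map_X(Z,-)$ to its counit $f^*f_*Q\to Q$, for $Z\in\PC_{/X}$. After transposition the
results are, respectively,
\begin{align}
\Map_Y(Z,R)&\longrightarrow\Map_Y(X\times_YZ,R),\label{equnit}\\
\Map_X(X\times_YZ,Q)&\longrightarrow\Map_X(Z,Q).\label{eqcounit}
\end{align}
The first is restriction along the projection $X\times_YZ\to Z$, which is a base change of
$f$. The second is restriction along the graph $Z\to X\times_YZ$, which is a base change
of $\Delta(f)$. If $f\in S$, then the projection and the graph lie in $\Sat(S)$ by
Lemma~\ref{lemsat}. So \eqref{equnit} and \eqref{eqcounit} are equivalences, and hence so
is $f^*\colon\Sh(Y)\to\Sh(X)$.

By Lemma~\ref{lemstack}, the arrows $f$ for which $f^*\colon\Sh(Y)\to\Sh(X)$ is an
equivalence form a strongly saturated class. This class contains $S$, and therefore the
class $W$ of all arrows inverted by the localization. So \eqref{equnit} is an equivalence
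for all $f\in W$. For $R=Y\times E$ with $E$ an $S$-local presheaf, this says that $E$ is
local for $X\times_YZ\to Z$. Thus $W$ is stable under base change, and (P4) applies.
\end{proof}

\section{Higher covering diagrams and their sheaves}\label{sechcd}

In this section we translate conditions on a diagram $U\colon I\to\cC_{/B}$ into
conditions on the arrow
\[m_U\colon\colim yU\longrightarrow yB\]
in $\PC$, and deduce the theorem. Definitions~\ref{defdiag}, \ref{defpretop} and
\ref{defhcd} are those of \cite[Section 3]{St}, written with slices in place of the
equivalent $\infty$-categories of cones used there.

\subsection{Diagrams and their pre-diagonals}\label{secsubprediag}

\begin{definition}\label{defdiag}
A diagram $U\colon I\to\cC_{/B}$ is
\begin{enumerate}
\item \emph{colimiting} if it exhibits $B$ as the colimit in $\cC$ of the objects $U_i$;
\item \emph{decomposable} if all pullbacks along the arrows $U_i\to B$ exist, so that $U$
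has a base change $f^*U\colon I\to\cC_{/C}$ along each $f\colon C\to B$;
\item a \emph{semi-descent diagram} if it is decomposable and every $f^*U$ is colimiting;
\item \emph{well-indexed} if $I$ has pullbacks and $U$ preserves them.
\end{enumerate}
For a functor $p\colon K\to I$ such that $Up$ has a limit in $\cC_{/B}$, we write
\[\Pi_U(p)\colon I_{/p}\longrightarrow(\cC_{/B})_{/Up}\simeq\cC_{/\lim Up}\]
for the diagram induced by $U$. If $U$ is decomposable, each pair of objects $i,j\in I$
thus gives a diagram $\Pi_U(i,j)\colon I_{/(i,j)}\to\cC_{/U_i\times_BU_j}$. These are the
\emph{pre-diagonals} of $U$.
\end{definition}

Since pullbacks compose, base changes of semi-descent diagrams are semi-descent diagrams.
Part 4 of the next lemma is the argument of \cite[Lemmas 2.2 and 3.36]{St}.

\begin{lemma}\label{lemdict}
Let $U\colon I\to\cC_{/B}$ be a decomposable diagram.
\begin{enumerate}
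\item $U$ is colimiting if and only if every representable is $m_U$-local.
\item For $f\colon C\to B$, the arrow $m_{f^*U}$ is the fiber of $m_U$ at $f$.
\item If $U$ is well-indexed, so are its base changes and its pre-diagonals.
\item If $\cC$ has pullbacks, every object $X\to yB$ of $\PC_{/yB}$ is equivalent to $m_V$
for a well-indexed diagram $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Mapping $m_U$ into $yD$ gives the map $\cC(B,D)\to\lim_i\cC(U_i,D)$, which proves Part~1.
As $y$ preserves pullbacks, we have $y(f^*U)\simeq(yf)^*yU$. This gives Part 2 by (P2),
and the claim on base changes in Part 3 because $y$ also reflects pullbacks.

A right fibration induces equivalences on slices, and pullbacks are products in slices.
Hence a right fibration preserves and reflects pullbacks, and its domain has pullbacks if
its codomain does. Applied to $I_{/(i,j)}\to I$ and $\cC_{/U_i\times_BU_j}\to\cC_{/B}$,
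this finishes Part 3. Applied to $V\colon\cC_{/X}\to\cC_{/B}$, it gives Part 4 by (P1).
\end{proof}

\begin{lemma}\label{lemkey}
Let $U\colon I\to\cC_{/B}$ be a decomposable diagram, and let $X=\colim yU$.
\begin{enumerate}
\item The diagonal $\Delta(m_U)$ is a colimit in $\PC^{\Delta^1}$ of the arrows
$m_{\Pi_U(i,j)}$.
\item If $U$ is well-indexed, then $m_{\Pi_U(i,j)}$ is the base change of $\Delta(m_U)$
along the canonical map $yU_i\times_{yB}yU_j\to X\times_{yB}X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\colon I\to\hat I$ be the Yoneda embedding of $I$, and let
$F\colon\hat I\to\PC_{/yB}$ be the colimit-preserving extension of $yU$. The product
comparison maps
\[\gamma(A,A')\colon F(A\times A')\longrightarrow FA\times_{yB}FA'\]
define a functor $\gamma\colon\hat I\times\hat I\to\PC^{\Delta^1}$, which preserves
colimits in each variable by (P2). The terminal presheaf on $I$ is $1=\colim_ihi$. So
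$F1=X$, and
\[\Delta(m_U)\simeq\gamma(1,1)\simeq\colim_{(i,j)\in I\times I}\gamma(hi,hj).\]
The $\infty$-category of elements of $hi\times hj$ is $I_{/(i,j)}$. Thus $F(hi\times hj)$
is the colimit of the objects $yU_k$ indexed by the spans $i\leftarrow k\to j$. The two
components of $\gamma(hi,hj)$ correspond to the two cocones obtained by applying $yU$ to
the legs of these spans. That is, $\gamma(hi,hj)\simeq m_{\Pi_U(i,j)}$, which proves
Part 1.

Now suppose $U$ is well-indexed, and let $j'\to j$ be an arrow in $I$. Both sides of the
comparison map
\[F(Z\times_{hj}hj')\longrightarrow FZ\times_{yU_j}yU_{j'}\]
preserve colimits in $Z\in\hat I_{/hj}$. The map is an equivalence for $Z=hk$, because
$h$, $U$ and $y$ preserve pullbacks. It is therefore an equivalence for all $Z$. For
$Z=hi\times hj$, this says that the outer rectangle in
\[\xymatrix@C=4pc{
F(hi\times hj')\ar[r]^-{\gamma(hi,hj')}\ar[d] &
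yU_i\times_{yB}yU_{j'}\ar[r]\ar[d] & yU_{j'}\ar[d]\\
F(hi\times hj)\ar[r]_-{\gamma(hi,hj)} & yU_i\times_{yB}yU_j\ar[r] & yU_j
}\]
is cartesian. The right square is cartesian, and hence so is the left one. The same
argument applies in the variable $i$. So the arrows $\gamma(hi,hj)$ form a cartesian
natural transformation of $(I\times I)$-indexed diagrams with colimit $\Delta(m_U)$, and
Part 2 follows from (P2).
\end{proof}

\subsection{Pre-topologies and their covers}\label{secsubpretop}

\begin{definition}\label{defpretop}
Let $T$ consist of a class $T(B)$ of semi-descent diagrams in $\cC_{/B}$ for each
$B\in\cC$. Let $\Cov_T$ be the class of arrows $X\to yB$ that are equivalent over $yB$ to
$m_U$ for some $U\in T(B)$. Then $T$ is a \emph{structured colimit pre-topology} if
$\Cov_T$ contains
\begin{enumerate}
\item the identity of $yB$ for every $B\in\cC$,
\item the arrow $m_{f^*U}$ for every base change of a diagram $U\in T$, and
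\item the arrow $m_{\Pi_U(i,j)}$ for every pre-diagonal of a diagram $U\in T$.
\end{enumerate}
It is \emph{well-structured} if all its diagrams are well-indexed, and \emph{small} if
they form a set up to equivalence. We write $\Sh_T(\cC)$ for the $\infty$-category of
\emph{$T$-sheaves}, that is, of $\Cov_T$-local presheaves.
\end{definition}

In \cite[Definition 3.21]{St} the three conditions are stated as membership in $T$ up to
cofinal equivalence. This is the same, as two diagrams $U,V$ in $\cC_{/B}$ are by
definition cofinally equivalent if $m_U\simeq m_V$ in
$\widehat{\cC_{/B}}\simeq\PC_{/yB}$. By Condition 2 and Lemma~\ref{lemdict}.2, the class
$\Cov_T$ contains all fibers of its members. Recall that a localization of $\PC$ is
\emph{sub-canonical} if it contains the representables.

\begin{theorem}\label{thmsheaves}
If $T$ is a small structured colimit pre-topology on a small $\infty$-category $\cC$, then
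$\Sh_T(\cC)$ is an accessible, left exact and sub-canonical localization of $\PC$.
\end{theorem}
\begin{proof}
It is an accessible localization by (P4), and sub-canonical by Lemma~\ref{lemdict}.1. By
Condition 3 and Lemma~\ref{lemkey}.1, we have $\Delta(m_U)\in\Sat(\Cov_T)$ for all
$U\in T$. So Theorem~\ref{thmlex} applies.
\end{proof}

For maximality we will not need this localization, but only the following three
properties of a class of arrows.

\begin{definition}
A class $W$ of arrows in $\PC$ is \emph{admissible} if it is stable under base change, it
is closed under diagonals, and every representable is $W$-local.
\end{definition}

\begin{lemma}\label{lemlocal}
If $T$ is a well-structured colimit pre-topology, then $\Cov_T$ is contained in an
admissible class.
\end{lemma}
\begin{proof}
Let $W$ be the class of arrows all of whose fibers lie in $\Cov_T$. It contains $\Cov_T$
and is stable under base change. The representables are $\Cov_T$-local by
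Lemma~\ref{lemdict}.1. They are therefore $W$-local, as each arrow is the colimit of its
fibers.

Let $f\colon X\to Y$ be in $W$. A map $yC\to X\times_YX$ consists of a map $yC\to Y$ and
two sections $s,t$ of the corresponding fiber of $f$. We identify this fiber with $m_U$
for some $U\in T(C)$. Diagonals commute with base change, so the fiber of $\Delta(f)$ at
the given map is the fiber of $\Delta(m_U)$ at $(s,t)$. The sections
$s,t\colon yC\to\colim yU$ factor through some $yU_i$ and $yU_j$, and so $(s,t)$ factors
through $yU_i\times_{yC}yU_j$. By Lemma~\ref{lemkey}.2, the fiber in question is thus a
fiber of $m_{\Pi_U(i,j)}\in\Cov_T$, and hence lies in $\Cov_T$. This shows that
$\Delta(f)\in W$.
\end{proof}

\subsection{Iterated pre-diagonals}\label{secsubstab}

Let $S^0$ be the discrete poset with two elements, and define posets
$S^{n+1}=S^n\ast S^0$ by iterated joins. A functor $S^n\to I$ is called an
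\emph{$n$-dimensional pod} in $I$.

\begin{definition}\label{defhcd}
A semi-descent diagram $U\colon I\to\cC_{/B}$ is \emph{pre-diagonally stable} if, for
every pod $p$ in $I$, the diagram $\Pi_U(p)$ is defined and is a semi-descent diagram. If
it is also well-indexed, it is a \emph{higher covering diagram}. The class of higher
covering diagrams is denoted by $\Geo(\cC)$. For an infinite regular cardinal $\kappa$,
the subclass $\Geo_\kappa(\cC)$ consists of those whose domain is $\kappa$-small, i.e.\
has fewer than $\kappa$ non-degenerate simplices.
\end{definition}

Pods of positive dimension are needed only in the proof of the next lemma. The formula
\eqref{eqiter} in it is \cite[Lemma 3.30]{St}.

\begin{lemma}\label{lemcoind}
The pre-diagonally stable diagrams form the largest class of semi-descent diagrams that is
closed under pre-diagonals (up to equivalence of diagrams).
\end{lemma}
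\begin{proof}
By the definition of slices, a pod $q\colon S^n\ast S^0\to I$ is a pair of objects
$(i,j)$ together with a pod $p\colon S^n\to I_{/(i,j)}$. Associativity of the join gives
$I_{/q}\cong(I_{/(i,j)})_{/p}$, naturally in $I$. So for decomposable $U$ we have
\begin{equation}\label{eqiter}
\Pi_U(q)\simeq\Pi_{\Pi_U(i,j)}(p),
\end{equation}
where either side is defined exactly if $(\cC_{/B})_{/Uq}$ has a terminal object. Hence
the pre-diagonals of a pre-diagonally stable diagram are pre-diagonally stable.
Conversely, let $\mathcal K$ be a class of semi-descent diagrams closed under
pre-diagonals. By \eqref{eqiter} and induction on the dimension of $q$, each $\Pi_U(q)$
with $U\in\mathcal K$ is defined and is equivalent to a member of $\mathcal K$. So all
members of $\mathcal K$ are pre-diagonally stable.
\end{proof}

\begin{proposition}\label{propgeo}
For any $\infty$-category $\cC$, the classes $\Geo(\cC)$ and $\Geo_\kappa(\cC)$ contain
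the diagrams $\{1_B\}\colon\Delta^0\to\cC_{/B}$ and are closed under base change and
pre-diagonals. In particular, they are well-structured colimit pre-topologies.
\end{proposition}
\begin{proof}
The diagram $\{1_B\}$ is a well-indexed semi-descent diagram and is its own pre-diagonal.
So it is higher covering by Lemma~\ref{lemcoind}. Next, let $U$ be pre-diagonally stable
and let $f\colon C\to B$ be an arrow. Pasting of pullbacks gives
\[\Pi_{f^*U}(i,j)\simeq g^*\Pi_U(i,j),\]
where $g\colon f^*U_i\times_Cf^*U_j\to U_i\times_BU_j$ is the projection. The base changes
of pre-diagonally stable diagrams thus form a class of semi-descent diagrams closed under
pre-diagonals, and so they are pre-diagonally stable by Lemma~\ref{lemcoind}. Together
with Lemma~\ref{lemdict}.3, this proves the claim for $\Geo(\cC)$.

For $\Geo_\kappa(\cC)$, note that a slice $I_{/i}$ has at most twice as many
non-degenerate simplices as $I$. Hence $I_{/(i,j)}\subseteq I_{/i}\times I_{/j}$ is
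$\kappa$-small whenever $I$ is.
\end{proof}

If $\cC$ is small, so is $\Geo_\kappa(\cC)$. Theorem~\ref{thmsheaves} and
Proposition~\ref{propgeo} therefore prove Part 2 of the theorem in the introduction.

\subsection{Maximality and canonicity}\label{secsubcan}

\begin{proposition}\label{propadm}
Suppose $\cC$ has pullbacks, and let $W$ be an admissible class. The class $T_W$ of
well-indexed diagrams $U$ with $m_U\in W$ is closed under base change and pre-diagonals,
and is contained in $\Geo(\cC)$.
\end{proposition}
\begin{proof}
All diagrams are decomposable, since $\cC$ has pullbacks. Let $U\in T_W$. Its base changes
and pre-diagonals are well-indexed by Lemma~\ref{lemdict}.3. The arrow $m_{f^*U}$ is a
base change of $m_U$ by Lemma~\ref{lemdict}.2, and $m_{\Pi_U(i,j)}$ is a base change of
$\Delta(m_U)$ by Lemma~\ref{lemkey}.2. So both lie in $W$, which proves the two closure
properties. All members of $T_W$ are colimiting by Lemma~\ref{lemdict}.1, and hence are
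semi-descent diagrams by closure under base change. They are pre-diagonally stable by
Lemma~\ref{lemcoind}.
\end{proof}

\begin{theorem}\label{thmmax}
If $\cC$ has pullbacks, then every well-structured colimit pre-topology $T$ on $\cC$ is
contained in $\Geo(\cC)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lemlocal} provides an admissible class $W\supseteq\Cov_T$. Then
$T\subseteq T_W\subseteq\Geo(\cC)$ by Proposition~\ref{propadm}.
\end{proof}

With Proposition~\ref{propgeo}, this proves Part 1 of the theorem in the introduction.
Part 3 is the following.

\begin{theorem}\label{thmcan}
Suppose $\cC$ is small and has pullbacks, and let $\cE$ be a sub-canonical left exact
localization of $\PC$. Then $\cE=\Sh_T(\cC)$ for a well-structured colimit pre-topology
$T\subseteq\Geo(\cC)$. If $\cE$ is accessible, one can take $T\subseteq\Geo_\kappa(\cC)$
for some $\kappa$. In particular, $\Sh_{\Geo}(\cC)$ is the intersection of all
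sub-canonical left exact localizations of $\PC$.
\end{theorem}
\begin{proof}
The class $W$ of arrows inverted by $\PC\to\cE$ is admissible and contains the
identities. By Proposition~\ref{propadm}, the class $T_W\subseteq\Geo(\cC)$ is a
well-structured colimit pre-topology. We have $\Cov_{T_W}\subseteq W$, and every fiber of
an arrow in $W$ lies in $\Cov_{T_W}$ by Lemma~\ref{lemdict}.4. Since an arrow is the
colimit of its fibers, the two classes have the same local objects. Thus
$\cE=\Sh_{T_W}(\cC)$.

If $\cE$ is accessible, it consists of the $S_0$-local objects for a set
$S_0\subseteq W$. Up to equivalence, the fibers of the arrows in $S_0$ form a set. So for
large enough $\kappa$ they all lie in $\Cov_T$, where $T=T_W\cap\Geo_\kappa(\cC)$. This
class $T$ is a well-structured colimit pre-topology by the closure properties in
Propositions~\ref{propgeo} and~\ref{propadm}. Every $T$-sheaf is $S_0$-local and every
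$W$-local presheaf is a $T$-sheaf, so $\cE=\Sh_T(\cC)$.

Finally, we have shown that $\Sh_{\Geo}(\cC)$ is contained in every sub-canonical left
exact localization. It is also the intersection of the $\infty$-categories
$\Sh_{\Geo_\kappa}(\cC)$, which are such localizations by Theorem~\ref{thmsheaves}.
\end{proof}

We close with the test from the introduction. In the terminology of \cite{ABFJ}, it asks
that every representable be an $\{m_U\}$-sheaf. As it refers to $m_U$ alone, it also
recovers the invariance of higher covering diagrams under cofinal equivalence of
well-indexed diagrams \cite[Corollary 3.42]{St}.

\begin{corollary}\label{cortest}
Suppose $\cC$ has pullbacks. A well-indexed diagram $U$ is higher covering if and only if
every representable is local for all base changes of the iterated diagonals
$\Delta^n(m_U)$, $n\geq0$.
\end{corollary}
\begin{proof}
Diagonals commute with base change, so the listed arrows form the smallest class that
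contains $m_U$ and is closed under both operations. The condition therefore says that
$m_U$ lies in some admissible class. This is sufficient by Proposition~\ref{propadm}, and
necessary by Lemma~\ref{lemlocal} applied to $T=\Geo(\cC)$.
\end{proof}

\end{document}
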